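\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{Setup}

\DeclareMathOperator{\Sh}{Sh}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cY}{\mathcal Y}
\newcommand{\E}{\mathbb E}
\newcommand{\out}{\mathrm{out}}
\newcommand{\cen}{\mathrm{cen}}

\title[Frankl's conjecture on traces in a linear range]{Frankl's conjecture on traces of antichains and $k$-Sperner families in a linear range}
\author{Claude}
\date{Autonomous unpublished manuscript}

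\begin{document}

\begin{abstract}
We study set families of bounded VC-dimension that contain no long chain. Frankl conjectured in 1989 that an antichain of VC-dimension at most $d$ on $n\geq 2d$ points has at most $\binom nd$ members. Our main result proves this for every $d$ and all $n\geq 40d$. It also proves the corresponding conjecture for families with no chain of $k+1$ sets when $n\geq 20(k+2)^5d$, and it determines the extremal families. Our approach weights each shattered set by the probability that, after a random ordering of the points, its lattice path gives a standard monomial for the ideal generated by the squares of the variables and the $k$th power of their sum. This leads to an exact identity for the size of a family, and to a sharp analogue of Pajor's inequality for $k$-Sperner families in the same range.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

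Families without long chains and families of bounded VC-dimension are two classical objects of extremal set theory. A family $\cF\subseteq 2^{[n]}$ is \emph{$k$-Sperner} if it contains no chain of $k+1$ sets, so the $1$-Sperner families are the antichains. By theorems of Sperner and Erd\H os~\cite{Erdos}, no $k$-Sperner family is larger than the union of the $k$ middle layers. The family $\cF$ \emph{shatters} $S$ if every subset of $S$ has the form $A\cap S$ with $A\in\cF$. We write $\Sh(\cF)$ for the collection of shattered sets, and the largest size of such a set is the \emph{VC-dimension} of $\cF$. By the Sauer--Shelah lemma, a family of VC-dimension at most $d$ has at most $\sum_{i\leq d}\binom ni$ members.

Frankl~\cite{Frankl} conjectured what happens when both conditions are imposed. For $n\geq 2d$, a $k$-Sperner family of VC-dimension at most $d$ should satisfy
\begin{equation}\label{eq:conj}
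|\cF|\leq \sum_{i=d-k+1}^{d}\binom ni .
\end{equation}
For $k>d$ this is the Sauer--Shelah lemma. The case that has received the most attention is $k=1$, where the bound is $\binom nd$; see \cite[Conjecture 3]{LMR}.

In this paper, we prove \eqref{eq:conj} as soon as $n$ exceeds a multiple of $d$ that depends only on $k$. Our starting point is the work of Jonsson Kling, Lundqvist, Mohammadi and Orth~\cite{JLMO}, who describe the initial ideals of $(x_1^{m_1},\ldots,x_n^{m_n},(x_1+\cdots+x_n)^k)$ by lattice paths and count these paths by reflection. We run the usual inductive proof of the Sauer--Shelah lemma along their paths, in a random order of the points. The outcome is an identity with two error terms. The favourable one counts sets that are shattered by a subcube but by neither of its halves. The unfavourable one is a sum over the minimal generators of the initial ideal. We show that the first dominates the second, which gives our main result.

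\begin{theorem}\label{thm:main}
Put $C_1=40$, and $C_k=20(k+2)^5$ for $k\geq2$. Let $1\leq k\leq d$ and $n\geq C_kd$. If $\cF\subseteq 2^{[n]}$ is $k$-Sperner and has VC-dimension at most $d$, then
\begin{equation}\label{eq:main}
|\cF|\ \leq\ \sum_{S\in\Sh(\cF)}\left(1-\binom{n}{|S|-k}\Big/\binom{n}{|S|}\right)\ \leq\ \sum_{i=d-k+1}^{d}\binom ni .
\end{equation}
Equality holds in \eqref{eq:conj} if and only if $\cF$ consists of all sets of sizes $d-k+1,\ldots,d$, or of the complements of these sets.
\end{theorem}

The first inequality in \eqref{eq:main} strengthens Pajor's inequality $|\cF|\leq|\Sh(\cF)|$ for these families. We do not prove the conjecture for $n<C_kd$; see Remark~\ref{rem:open}.

\medskip
\noindent\textbf{Related works.}
For antichains, Frankl~\cite{Frankl} proved the conjecture for $d\leq2$, and Anstee and Sali~\cite{AS} for $d=3$. The closest earlier result is due to Ge, Wang, Xu and Zhang~\cite{GWXZ}, who recently proved it for antichains with $d$ fixed and $n$ sufficiently large, and found the extremal families. Theorem~\ref{thm:main} allows $d$ to be proportional to $n$, and it covers every $k$. A strengthening of the antichain conjecture in terms of shadows is proposed in~\cite{ZG}.

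Lattice paths have been used for this problem before. Anstee, R\'onyai and Sali~\cite{ARS} showed that the lexicographic standard monomials of a uniform family are ballot monomials, which refines a theorem of Frankl and Pach~\cite{FP}. This was extended to families contained in $k$ consecutive layers~\cite{FHR} and to antichains defined by a linear equation with positive coefficients~\cite{HR}. It is also shown in~\cite{ARS} that the lexicographic standard monomials of a general antichain need not be ballot monomials. Our unfavourable term measures this obstruction.

\medskip
\noindent\textbf{Outline.}
Section~\ref{sec:prelim} collects the known results that we need. In Section~\ref{sec:paths}, we prove the identity and study the subcubes on which a family consists of $k$ full layers. In Section~\ref{sec:main}, we compare the two error terms and deduce Theorem~\ref{thm:main}. Section~\ref{sec:apps} contains consequences and describes the range that remains open.

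\section{Background and preliminaries}\label{sec:prelim}

Throughout, $k$ is a positive integer, and $\binom ni=0$ for $i<0$. We abbreviate $Y\cup\{i\}$ and $Y\setminus\{i\}$ to $Y+i$ and $Y-i$.

\subsection{Shattering}
The collection $\Sh(\cF)$ is closed under taking subsets, and it contains $\emptyset$ exactly when $\cF$ is nonempty. An \emph{edge} of a family $\cY$ is a pair $\{Y,Y+i\}\subseteq\cY$ with $i\notin Y$, and $i$ is its \emph{direction}. We use two published results.

\begin{lemma}[Pajor~\cite{Pajor}]\label{lem:pajor}
Every family $\cF\subseteq2^{[n]}$ satisfies $|\cF|\leq|\Sh(\cF)|$.
\end{lemma}

\begin{lemma}[Haussler, Littlestone and Warmuth~\cite{HLW}]\label{lem:HLW}
A family $\cY\subseteq 2^{[n]}$ of VC-dimension at most $d$ has at most $d|\cY|$ edges.
\end{lemma}

An argument of Chiba and Nishizeki~\cite{CN} turns this into a statement about degrees.

\begin{corollary}\label{cor:degrees}
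Let $\cY$ have VC-dimension at most $d$, and let $E$ be a set of edges of $\cY$. With degrees taken in the graph $(\cY,E)$, we have
\[
\sum_{\{Y,Y'\}\in E}\min\{\deg Y,\deg Y'\}\leq 2d|E|.
\]
\end{corollary}

\begin{proof}
Applying Lemma~\ref{lem:HLW} to subfamilies shows that any $e$ edges have at least $e/d$ endpoints. By Hall's theorem, each edge can be assigned to one of its endpoints so that no vertex receives more than $d$ edges. The sum is therefore at most $\sum_Y d\deg Y=2d|E|$.
\end{proof}

\subsection{Lattice paths and initial ideals}\label{sub:paths}
The \emph{path} of $S\subseteq[n]$ has the vertices
\[
(s,t)=\bigl(|[q]\cap S|,\ |[q]\setminus S|\bigr),\qquad 0\leq q\leq n.
\]
It is \emph{critical} if it meets the line $s=t+k$. Up to a linear change of coordinates, these are the critical paths of~\cite{JLMO} for $\mathbf m=(2,\ldots,2)$. Reflecting a critical path after its first point on the line shows that, for $s<t+k$, the number of non-critical paths ending at $(s,t)$ is
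\[
b(s,t)=\binom{s+t}{s}-\binom{s+t}{s-k}.
\]
The number of paths that end at $(t+k,t)$ and do not meet the line earlier is
\[
f(t)=b(t+k-1,t).
\]
For $k=1$, this is the Catalan number $\frac1{t+1}\binom{2t}{t}$.

\begin{remark}\label{rem:ideal}
Let $I_{n,k}=(x_1^2,\ldots,x_n^2,(x_1+\cdots+x_n)^k)\subseteq\mathbb Q[x_1,\ldots,x_n]$, and take a term order with $x_1\succ\cdots\succ x_n$. By \cite[Theorem 1.1]{JLMO}, whose squarefree case appeared in~\cite{JLMOS}, the monomial $\prod_{i\in S}x_i$ lies outside the initial ideal of $I_{n,k}$ if and only if the path of $S$ is not critical. For $2t+k\leq n$, the number $f(t)$ counts the squarefree minimal generators of degree $t+k$. Our proofs use only the path counts above.
\end{remark}

\section{Lattice paths associated to a set family}\label{sec:paths}

In this section, we attach to each lattice point $(s,t)$ an average number of subcubes that shatter an $s$-set. Summing along non-critical paths gives the identity of Proposition~\ref{prop:identity}. We then study the subcubes that look like the extremal families, and show that small deviations from them contribute to the favourable term.

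\subsection{Gain and loss}

\begin{definition}
A \emph{face} is a pair $(J,Y)$ of disjoint subsets of $[n]$. Its \emph{fibre} with respect to $\cF\subseteq2^{[n]}$ is the following family on the ground set $J$:
\[
\cF(J,Y)=\{A\subseteq J\mid A\cup Y\in\cF\}.
\]
For $i\in J$, the \emph{lower} and \emph{upper halves} of $(J,Y)$ in direction $i$ are $(J-i,Y)$ and $(J-i,Y+i)$. For $i\notin J$, its \emph{extension} by $i$ is $(J+i,Y-i)$. We say that a face shatters $S$ if its fibre does.
\end{definition}

Fibres of a $k$-Sperner family are again $k$-Sperner.

\begin{definition}\label{def:NB}
Given $s,t\geq0$ with $s+t\leq n$, choose disjoint sets $S,T\subseteq[n]$ of sizes $s$ and $t$ uniformly at random, and put $J=S\cup T$. If $s+t<n$, also choose $i\notin J$ uniformly at random. Define
\begin{align*}
N(s,t)&=\E\,\#\{Y\mid (J,Y)\text{ shatters }S\},\\
B(s,t)&=\E\,\#\{Y\mid (J+i,Y)\text{ shatters $S$, but neither half in direction $i$ does}\}.
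\end{align*}
The \emph{weight}, the \emph{gain} and the \emph{loss} of $\cF$ are
\begin{gather*}
W(\cF)=\sum_{\substack{S\in\Sh(\cF)\\2|S|<n+k}}\frac{b(|S|,n-|S|)}{\binom n{|S|}},\\
\Gamma(\cF)=\sum_{\substack{s<t+k\\ s+t<n}}b(s,t)B(s,t),\qquad
\Lambda(\cF)=\sum_{2t+k\leq n}f(t)N(t+k,t).
\end{gather*}
For a fibre, these quantities are computed on its own ground set.
\end{definition}

\begin{proposition}\label{prop:identity}
Every family $\cF\subseteq2^{[n]}$ satisfies
\[
|\cF|+\Gamma(\cF)=W(\cF)+\Lambda(\cF).
\]
\end{proposition}

\begin{proof}
A face $(J+i,Y)$ shatters $S+i$ exactly when both of its halves in direction $i$ shatter $S$. It shatters $S$ whenever at least one of them does. Summing over $Y$ and averaging, we obtain
\begin{equation}\label{eq:step}
N(s,t)+B(s,t)=N(s+1,t)+N(s,t+1).
\end{equation}
This is the usual inductive step for Lemma~\ref{lem:pajor}, with its error term retained.

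Let $\Phi_q$ be the sum of $b(s,t)N(s,t)$ over $s+t=q$ and $s<t+k$. Sum \eqref{eq:step} over the endpoints of all non-critical paths with $q$ steps. Prolonging these paths by one step produces each non-critical path with $q+1$ steps once. If $q+1=2t+k$, it also produces the $f(t)$ paths that first meet the line at $(t+k,t)$. Summing over $0\leq q<n$ gives $\Phi_0+\Gamma(\cF)=\Phi_n+\Lambda(\cF)$. Finally, $\Phi_0=|\cF|$, and $\Phi_n=W(\cF)$ because $N(s,n-s)$ is the proportion of $s$-sets shattered by $\cF$.
\end{proof}

\begin{example}\label{ex:loss}
Let $k=1$, $n=5$ and $\cF=\{12,13,14,15,234,235,245,345\}$. This antichain shatters all sets of size at most two, as well as the four triples in $\{2,3,4,5\}$. Hence $W(\cF)=10$ and $\Lambda(\cF)=2N(3,2)=4/5$, so $\Gamma(\cF)=14/5$. In particular, an antichain can have positive loss.
\end{example}

The gain can be estimated on faces of any fixed dimension.

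\begin{lemma}\label{lem:local}
Let $J$ be a uniformly random $q$-subset of $[n]$. Then $\E\sum_Y\Gamma(\cF(J,Y))\leq\Gamma(\cF)$.
\end{lemma}

\begin{proof}
For $s+t<q$, a uniformly random triple $(S,T,i)$ can be obtained by first choosing the $q$-set and then choosing the triple inside it. Thus the left-hand side is the part of the sum defining $\Gamma(\cF)$ in which $s+t<q$.
\end{proof}

\subsection{Bands}
For the rest of this section, $\cF$ is $k$-Sperner.

\begin{definition}
Let $r,r'\geq1$ satisfy $r+r'=|J|-k+1$. The \emph{band} on $J$ with \emph{margins} $(r,r')$ is
\[
\{A\subseteq J\mid r\leq|A|\leq r+k-1\}.
\]
A band with margins $(1,1)$ is a \emph{seed}. We use the same words for a face whose fibre is a band or a seed. The \emph{level} of a band $(J,Y)$ is $|Y|+r$. A band $(J,Y)$ is \emph{closed} at $i\notin J$ if its extension by $i$ is a band, and \emph{open} at $i$ otherwise.
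\end{definition}

\begin{remark}\label{rem:bands}
The following facts are immediate from the definition.
\begin{enumerate}
\item[(i)] A band is a maximal $k$-Sperner family on $J$.
\item[(ii)] For $j\geq0$, a band shatters a given $(k+j)$-subset of $J$ if and only if $r,r'\geq j+1$.
\item[(iii)] A lower half of a band is a band if and only if $r'\geq2$, and then it has margins $(r,r'-1)$. An upper half is a band if and only if $r\geq2$, and then it has margins $(r-1,r')$. In both cases the level is unchanged.
\item[(iv)] Let $(J,Y)$ be a band, and let $J_0,Z\subseteq J$ be disjoint with $|J_0|=k+1$ and $|Z|=r-1$. Then $(J_0,Y\cup Z)$ is a seed of the same level, and $|J\setminus(J_0\cup Z)|=r'-1$. We call these the seeds \emph{of} the band.
\item[(v)] Replacing every member of $\cF$ by its complement preserves shattering and the $k$-Sperner property. It interchanges lower and upper halves, as well as the two margins.
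\end{enumerate}
\end{remark}

\begin{lemma}\label{lem:rigid}
Let $(J,Y)$ be a band with margins $(r,r')$, and let $i\notin J$.
\begin{enumerate}
\item[{\rm(i)}] If $i\notin Y$, then every member of $\cF(J,Y+i)$ has at most $r+k-2$ elements.
\item[{\rm(ii)}] If the band is open at $i$ and $r,r'\geq j+1$, where $j\geq 0$, then at least $\binom{j+2}2$ of its seeds are open at $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A set $P\subseteq J$ with $|P|\geq r+k-1$ has $k$ subsets that form a chain in the band. If $P\in\cF(J,Y+i)$, we obtain a chain of $k+1$ members of $\cF$.

(ii) By complementation, we may assume that $i\notin Y$. There is a set $P\subseteq J$ with $r-1\leq|P|\leq r+k-2$ and $P\notin\cF(J,Y+i)$. Otherwise $\cF(J+i,Y)$ would contain the band with margins $(r,r'+1)$, and would equal it by maximality.

Fix $Z\subseteq P$ with $|Z|=r-1$, and put $e=k+1-|P\setminus Z|\geq2$. Then $|J\setminus P|=r'-1+e$. Let $J_0$ consist of $P\setminus Z$ and any $e$ elements of $J\setminus P$. The number of choices is
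\[
\binom{r'-1+e}{e}\geq\binom{r'+1}{2}\geq\binom{j+2}{2}.
\]
If the seed $(J_0,Y\cup Z)$ were closed at $i$, its extension would have margins $(1,2)$. The fibre of the extension would then contain $(P\setminus Z)+i$, contrary to the choice of $P$.
\end{proof}

The next lemma shows that no face contributing to the loss arises by joining a band to another face.

\begin{lemma}\label{lem:nohalf}
Suppose that $|J|=2t+k$ with $t\geq1$, and that $(J,Y)$ shatters a set $S$ of size $t+k$. Then for each $i\in S$, neither half in direction $i$ is a band.
\end{lemma}

\begin{proof}
Both halves shatter $S-i$. Suppose that the lower half is a band. Its margins have sum $2t$, and both are at least $t$ by Remark~\ref{rem:bands}(ii). So they equal $t$. By Lemma~\ref{lem:rigid}(i), all members of the upper fibre have at most $t+k-2$ elements, and none contains $S-i$. This is a contradiction. The other case follows by complementation.
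\end{proof}

\begin{lemma}\label{lem:small}
Let $\cH$ be a $k$-Sperner family on $J$ that is not a band.
\begin{enumerate}
\item[{\rm(i)}] If $|J|=k+1$ and $\cH$ shatters a $k$-set, then $\Gamma(\cH)\geq 1/(k+1)$. For $k=1$ there is no such family.
\item[{\rm(ii)}] If $|J|=k+2$ and some half of $\cH$ is a seed, then $\Gamma(\cH)\geq1/\binom{k+2}2$. Moreover, at most $k$ of the $2(k+2)$ halves of $\cH$ are seeds.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A $k$-Sperner family has $N(k,0)=0$, so $\Lambda(\cH)=0$. Let $g\geq1$ be the number of shattered $k$-sets. Proposition~\ref{prop:identity} gives
\[
0\leq\Gamma(\cH)=|\Sh(\cH)|-|\cH|-\frac g{k+1}.
\]
It therefore suffices to rule out $\Gamma(\cH)=0$. In that case $g=k+1$, so all proper subsets of $J$ are shattered and $|\cH|=2^{k+1}-2$. Every maximal chain in $2^J$ has $k+2$ sets, so it contains both missing sets. These are then $\emptyset$ and $J$, and $\cH$ is a seed, a contradiction. For $k=1$, the only antichain on two points with more than one member is the seed.

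(ii) By complementation, we may assume that the lower half in some direction $i$ is a seed. By Lemma~\ref{lem:rigid}(i), the family $\cH$ is obtained from the band $\cK=\{A\subseteq J\mid 1\leq|A|\leq k\}$ by deleting $h\geq1$ sets, all containing $i$. No upper half of $\cH$ is a seed, since $\cH$ has no member of size $k+1$. The lower half in direction $a$ is a seed only if $a$ belongs to every deleted set. This leaves at most $k$ directions.

The band $\cK$ shatters exactly the sets of size at most $k$, and $W(\cK)=|\cK|$. The upper half of $\cH$ in direction $i$ consists of all but $h$ of the subsets of $J-i$ of size at most $k-1$. By Lemma~\ref{lem:pajor}, it shatters all but at most $h$ of these subsets. The lower half shatters every subset of $J-i$ of size at most $k$. Hence $\cH$ shatters all but at most $h$ members of $\Sh(\cK)$.

If it shatters all of them, then $W(\cH)-|\cH|=h\geq1$. Otherwise it fails to shatter some $k$-set. Such a set contributes $1-1/\binom{k+2}2$ to $W(\cK)$, and every other set contributes at most $1$. In both cases
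\[
\Gamma(\cH)\geq W(\cH)-|\cH|\geq 1\Big/\binom{k+2}2.\qedhere
\]
\end{proof}

\section{The main inequality}\label{sec:main}

We now prove that the loss is at most three quarters of the gain (Theorem~\ref{thm:loss}). The idea is to cut a face counted by the loss repeatedly in half. Each cut whose two halves are not bands saves a factor of about $d/n$. Any other cut exhibits an open band, and open bands are controlled by the gain.

\subsection{Recurrences}

\begin{setup}\label{setup}
Let $1\leq k\leq d$ and $n\geq40d$, and let $\cF\subseteq2^{[n]}$ be $k$-Sperner of VC-dimension at most $d$. Write $\Gamma=\Gamma(\cF)$ and $\Lambda=\Lambda(\cF)$. Fix real numbers $\rho$ and $\alpha$ with
\[
\rho\geq\frac d{n-d}\qquad\text{and}\qquad 2\rho<\alpha\leq1.
\]
A seed $(J,Y)$ is \emph{outer} if $Y$ or $[n]\setminus(J\cup Y)$ has at most $\alpha(n-k-2)$ elements, and \emph{central} otherwise. This depends only on its level. A band is outer or central if its seeds are.

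For $s\geq k$ and $t\geq1$, with $S$, $J$ and $i$ as in Definition~\ref{def:NB}, put
\begin{align*}
D(s,t)&=\E\,\#\{Y\mid (J,Y)\text{ shatters $S$ and is not a band}\},\\
X(s,t)&=\E\,\#\{Y\mid (J,Y)\text{ shatters $S$ and is a band open at }i\},\\
P(s,t)&=\E\,\#\{Y\mid (J,Y)\text{ shatters $S$ and is a central band}\}.
\end{align*}
Split $X=X_\out+X_\cen$ according to the type of the band. Finally, write $\tau=X(k,1)$, and split it as $\tau=\tau_\out+\tau_\cen$ in the same way.
\end{setup}

This setup is in force throughout the section.

\begin{lemma}\label{lem:base}
We have
\[
D(k,1)\leq(k+1)\Gamma,\qquad \tau\leq\binom{k+1}2\Gamma,\qquad \sum_{t=1}^{n-k-1}B(k,t)\leq\Gamma.
\]
If $k=1$, then $D(1,1)=0$.
\end{lemma}

\begin{proof}
The statements on $D(k,1)$ follow from Lemmas~\ref{lem:small}(i) and~\ref{lem:local}. To compute $\tau$, first choose the $(k+2)$-set $J+i$ and then choose $i$ in it. A face on this set contributes only if it is not a band and has a seed as a half. By Lemma~\ref{lem:small}(ii), it then contributes at most $k/(k+2)$, and its fibre has gain at least $1/\binom{k+2}2$. Lemma~\ref{lem:local} gives $\tau\leq\frac k{k+2}\binom{k+2}2\Gamma=\binom{k+1}2\Gamma$. The third inequality holds because $b(k,t)\geq1$ for $t\geq1$.
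\end{proof}

\begin{proposition}\label{prop:rec}
For $1\leq t<n-k$, we have
\begin{equation}\label{eq:R1}
D(k,t+1)\leq D(k,t)+X(k,t)+B(k,t).
\end{equation}
For $1\leq t\leq d-k$ and $k\leq s<d$, we have
\begin{align}
D(s+1,t)&\leq\rho D(s,t)+X(s,t),\label{eq:R2}\\
N(t+k,t)&\leq\rho D(t+k-1,t),\label{eq:R3}\\
P(s+1,t)&\leq\rho P(s,t).\label{eq:R4}
\end{align}
\end{proposition}

\begin{proof}
Suppose that $(J+i,Y)$ shatters the $k$-set $S$ and is not a band. Either it is counted by $B(k,t)$, or one of its halves in direction $i$ shatters $S$. That half is not a band, or is a band open at $i$. Distinct faces $(J+i,Y)$ have distinct halves, so \eqref{eq:R1} follows.

For the remaining inequalities, fix $S$ and $T$, and let $\cY$ be any family of sets $Y$ such that $(J,Y)$ shatters $S$. If $\cY$ shatters $U$, then $\cF$ shatters $S\cup U$. Thus $\cY$ has VC-dimension at most $d-s$. By Lemma~\ref{lem:HLW}, the expected number of its edges in the random direction $i$ is at most
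\begin{equation}\label{eq:sparse}
\frac{d-s}{n-s-t}\,|\cY|\leq\frac d{n-t}\,|\cY|\leq\rho|\cY|.
\end{equation}

Let $\cY$ consist of the sets counted by $D(s,t)$. If $(J+i,Y)$ shatters $S+i$ and is not a band, then both halves shatter $S$. Either $\{Y,Y+i\}$ is an edge of $\cY$, or one half is a band open at $i$. This gives \eqref{eq:R2}. For $s=t+k-1$, Lemma~\ref{lem:nohalf} shows that every face $(J+i,Y)$ shattering $S+i$ gives an edge of $\cY$, which proves \eqref{eq:R3}.

Finally, let $\cY$ consist of the sets counted by $P(s,t)$. A central band shattering $S+i$ has both margins at least $2$. Its halves are therefore central bands shattering $S$, and \eqref{eq:sparse} gives \eqref{eq:R4}.
\end{proof}

\subsection{Counting open bands}
We bound the number of open bands in terms of the number of open seeds, by different arguments for the two types. For $j\geq0$ and $t\geq1$, put
\[
x(j,t)=\binom{k+j+t}{k+1}\binom{j+t-1}{j}\Big/\binom{j+2}2 .
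\]

\begin{lemma}\label{lem:outer}
If $k+j+t<n$, then
\[
X_\out(k+j,t)\leq x(j,t)\,\alpha^j\,\tau_\out\qquad\text{and}\qquad X_\cen(k,t)\leq x(0,t)\,\tau_\cen.
\]
\end{lemma}

\begin{proof}
Consider a band $(J,Y)$ counted by $X_\out(k+j,t)$. Its margins are at least $j+1$. By Lemma~\ref{lem:rigid}(ii), it has at least $\binom{j+2}2$ seeds $(J_0,Y_0)$ that are open at $i$. Each is outer and determines $Y=Y_0\setminus J$. By Remark~\ref{rem:bands}(iv), each also satisfies
\begin{equation}\label{eq:rich}
|(J\setminus J_0)\cap Y_0|\geq j\qquad\text{and}\qquad|(J\setminus J_0)\setminus Y_0|\geq j.
\end{equation}

Now choose $J_0$ uniformly among the $\binom{k+j+t}{k+1}$ subsets of $J$ of size $k+1$. The pair $(J_0,i)$ is uniformly distributed, so the expected number of outer seeds $(J_0,Y_0)$ open at $i$ is $\tau_\out$. Given $(J_0,i)$, the set $J\setminus J_0$ is a uniformly random $(j+t-1)$-subset of the other $n-k-2$ points. For a fixed outer seed, one of the conditions in \eqref{eq:rich} requires $j$ of its elements to lie in a prescribed set of density at most $\alpha$. By the union bound, this has probability at most $\binom{j+t-1}j\alpha^j$. The first inequality follows.

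For $j=0$, the conditions \eqref{eq:rich} are vacuous, and the same count applies to central bands.
\end{proof}

For central bands we use a different fact, namely that bounded VC-dimension forces central seeds to be open in many directions.

\begin{lemma}\label{lem:central}
Let $1\leq t\leq d-k$ and $0\leq j\leq d-k$. Then
\[
X_\cen(k+j,t)\leq\frac{\rho^j}{\alpha-2\rho}\,\tau_\cen.
\]
\end{lemma}

\begin{proof}
For $|S|=k$ and any $a\in T$, a central band $(S\cup T,Y)$ has a seed on $S+a$, and this seed determines $Y$. Averaging gives $P(k,t)\leq P(k,1)$. By \eqref{eq:R4},
\[
X_\cen(k+j,t)\leq P(k+j,t)\leq\rho^jP(k,1).
\]
It remains to show that $\tau_\cen\geq(\alpha-2\rho)P(k,1)$. We may assume that a central seed exists.

For a central seed $(J,Y)$, let $u$ be the number of directions outside $J\cup Y$ at which it is closed, and let $v$ be the number of such directions in $Y$. The seed is open in at least $\alpha(n-k-2)-\min\{u,v\}$ directions. We claim that the average of $\min\{u,v\}$ over all central seeds is at most $2d-1$.

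Fix a $k$-set $S$. The sets $Y$ with $\cF(S,Y)\neq\emptyset$ form a family of VC-dimension at most $d$. Let $E_S$ consist of the edges $\{Y,Y+a\}$ of this family for which $(S+a,Y)$ is a central seed. Consider one such seed.
\begin{itemize}
\item If it is closed at $i\notin Y$, then its extension has margins $(1,2)$. The lower half $(S+i,Y)$ in direction $a$ is a central seed, so $\{Y,Y+i\}\in E_S$.
\item If it is closed at $i\in Y$, then its extension has margins $(2,1)$. The upper half $(S+i,Y-i+a)$ in direction $a$ is a central seed, so $\{Y-i+a,Y+a\}\in E_S$.
\end{itemize}
Hence $\deg Y\geq u+1$ and $\deg(Y+a)\geq v+1$. By Corollary~\ref{cor:degrees}, the sum of $\min\{u,v\}+1$ over $E_S$ is at most $2d|E_S|$. Every central seed occurs for exactly $k+1$ sets $S$, and the claim follows.

The proportion of open directions, averaged over all central seeds, is $\tau_\cen/P(k,1)$. Since $\alpha\leq1$ and $k+1\leq d$, it is at least
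\[
\frac{\alpha(n-k-2)-2d+1}{n-k-1}\geq\alpha-\frac{2d}{n-k-1}\geq\alpha-2\rho.\qedhere
\]
\end{proof}

\subsection{Comparing loss and gain}

\begin{theorem}\label{thm:loss}
If $n\geq C_kd$, then $\Lambda\leq\frac34\Gamma$.
\end{theorem}

\begin{proof}
We have $N(k,0)=0$ since $\cF$ is $k$-Sperner, and $N(t+k,t)=0$ for $t>d-k$. Let $1\leq t\leq d-k$. Applying \eqref{eq:R3} and then \eqref{eq:R2} repeatedly gives
\[
N(t+k,t)\leq\rho^tD(k,t)+\sum_{j=0}^{t-2}\rho^{t-1-j}X(k+j,t).
\]
We estimate the central terms with $j\geq1$ by Lemma~\ref{lem:central}, and the other terms of the sum by Lemma~\ref{lem:outer}. This yields
\begin{equation}\label{eq:total}
\Lambda\leq\sum_{t=1}^{d-k}f(t)\rho^tD(k,t)+\max\{\theta_\out,\theta_\cen\}\,\tau,
\end{equation}
where
\[
\theta_\out=\sum_{t\geq2}f(t)\sum_{j=0}^{t-2}x(j,t)\alpha^j\rho^{t-1-j},\qquad
\theta_\cen=\sum_{t\geq2}f(t)\rho^{t-1}\left(x(0,t)+\frac{t-2}{\alpha-2\rho}\right).
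\]
Lemma~\ref{lem:outer} also gives $X(k,e)\leq\binom{k+e}{k+1}\tau$. Together with \eqref{eq:R1} and Lemma~\ref{lem:base}, this shows that
\begin{equation}\label{eq:D}
D(k,t)\leq D(k,1)+\Gamma+\binom{k+t}{k+2}\tau\qquad\text{for all }1\leq t\leq n-k.
\end{equation}
It remains to choose $\rho$ and $\alpha$ and to sum the series.

\smallskip
{\bf Case 1:} $k=1$. Take $\rho=1/39$ and $\alpha=1/16$. Here $D(1,1)=0$ and $\tau\leq\Gamma$. The Catalan numbers satisfy $f(t)\leq2\cdot4^{t-2}$ for $t\geq2$, and $f(t)\leq5\cdot4^{t-3}$ for $t\geq3$. Since $1+\binom{t+1}3\leq2^t$, the first sum in \eqref{eq:total} is at most
\[
\frac\Gamma8\sum_{t\geq2}\left(\frac8{39}\right)^t\leq0.01\,\Gamma.
\]

Next, $x(j,t)=\binom{j+t+1}{j+2}$. For $1\leq j\leq t-2$, the ratio of the terms indexed by $j-1$ and $j$ in the inner sum of $\theta_\out$ is
\[
\frac{j+2}{j+t+1}\cdot\frac\rho\alpha\leq\frac35\cdot\frac{16}{39}<\frac14.
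\]
So the inner sum is at most $4/3$ times its last term, which is $\rho\binom{2t-1}t16^{2-t}$. The standard bound $\binom{2t}t^2\leq16^t/(3t)$ gives $f(t)\binom{2t-1}t\leq16^t/(6t(t+1))$. Therefore
\[
\theta_\out\leq\frac43\cdot\frac1{39}\cdot\frac{256}6\sum_{t\geq2}\frac1{t(t+1)}=\frac{256}{351}<0.73.
\]

Finally, $1/(\alpha-2\rho)=624/7<90$, and $x(0,t)=\binom{t+1}2\leq3\binom t2$ for $t\geq2$. Hence
\[
\theta_\cen\leq\frac{6\rho}{(1-4\rho)^3}+\frac{450\rho^2}{(1-4\rho)^2}<0.22+0.37<0.73.
\]
Thus \eqref{eq:total} gives $\Lambda\leq0.74\,\Gamma$.

\smallskip
{\bf Case 2:} $k\geq2$. Put $m=k+2\geq4$, and take $\rho=1/(19m^5)$ and $\alpha=3\rho$. We have
\[
f(t)\leq\binom{2t+k-1}{t}=\binom{2t}t\prod_{e=1}^t\frac{t+e+k-1}{t+e}\leq4^t\left(\frac{k+1}2\right)^t\leq(2m)^t.
\]
Since $\binom{k+1+e}{k+1}\leq m^e$, we also have $x(j,t)\leq(2m)^{j+t-1}$, and $\binom{k+t}{k+2}\leq(2m)^{t-2}$ for $t\geq2$. Lemma~\ref{lem:base} gives $\tau\leq m^2\Gamma/2$, and then \eqref{eq:D} gives $D(k,t)\leq(2m)^t\Gamma$. The first sum in \eqref{eq:total} is therefore at most $\Gamma\sum_{t\geq1}(4m^2\rho)^t\leq0.01\,\Gamma$. Moreover,
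\begin{align*}
\theta_\out&\leq2\sum_{t\geq2}(2m)^{2t-1}(6m)^{t-2}\rho^{t-1}=\frac{16m^3\rho}{1-24m^3\rho}\leq18m^3\rho,\\
\theta_\cen&\leq\frac{8m^3\rho}{1-4m^2\rho}+\frac{8m^3\rho}{(1-2m\rho)^2}\leq18m^3\rho.
\end{align*}
Thus $\Lambda\leq(0.01+9m^5\rho)\Gamma\leq\Gamma/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every shattered set has size at most $d<n/2$, so the middle term of \eqref{eq:main} is $W(\cF)$. By Proposition~\ref{prop:identity} and Theorem~\ref{thm:loss},
\begin{equation}\label{eq:final}
|\cF|+\frac\Gamma4\leq W(\cF)\leq\sum_{s=0}^db(s,n-s)=\sum_{i=d-k+1}^d\binom ni .
\end{equation}
This proves \eqref{eq:main}.

Suppose that equality holds in \eqref{eq:conj}. Then $\Gamma=0$, so Lemma~\ref{lem:base} and \eqref{eq:D} give $D(k,n-k)=0$. Since $|\cF|>\sum_{i<k}\binom ni$, Lemma~\ref{lem:pajor} shows that $\cF$ shatters a $k$-set. Hence $\cF$ is a band on $[n]$, with margins $(r,r')$ say. By Remark~\ref{rem:bands}(ii), its VC-dimension is $\min\{r,r'\}+k-1\leq d$. Its size then forces $\min\{r,r'\}=d-k+1$, which gives the two families in the statement. Conversely, both are $k$-Sperner, have VC-dimension $d$, and attain the bound.
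\end{proof}

\section{Special cases and applications}\label{sec:apps}

We first translate the main inequality into the language of initial ideals. We then specialize to antichains and discuss smaller values of $n$.

\subsection{Shattered standard monomials}

\begin{corollary}
Under the assumptions of Theorem~\ref{thm:main}, there is a term order for which $\cF$ shatters the supports of at least $|\cF|$ monomials outside the initial ideal of $I_{n,k}$.
\end{corollary}

\begin{proof}
Order the variables uniformly at random, and take the corresponding lexicographic order. By Remark~\ref{rem:ideal}, a fixed $s$-set with $s\leq d$ supports a monomial outside the initial ideal with probability $b(s,n-s)/\binom ns$. The expected number of shattered sets with this property is thus $W(\cF)\geq|\cF|$.
\end{proof}

\subsection{The case $k=1$}

\begin{corollary}\label{cor:antichain}
Let $n\geq40$, and let $\cF\subseteq2^{[n]}$ be an antichain of VC-dimension at most $n/40$. Then
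\[
|\cF|\leq\sum_{S\in\Sh(\cF)}\frac{n-2|S|+1}{n-|S|+1},
\]
with equality if and only if $|\cF|\leq1$ or $\cF$ is a full layer. In particular, if $\cF$ has VC-dimension at most $d\leq n/40$ and fails to shatter $h$ of the $d$-sets, then
\[
|\cF|\leq\binom nd-\frac{n-2d+1}{n-d+1}\,h.
\]
\end{corollary}

\begin{proof}
Both inequalities follow from \eqref{eq:main}. If equality holds in the first, then $\Gamma=0$ by \eqref{eq:final}, and so $D(1,n-1)=0$ by \eqref{eq:D}. A family with at least two members shatters a singleton, so it must be a band, that is, a full layer. The converse is a direct computation.
\end{proof}

\subsection{The remaining range}

Proposition~\ref{prop:identity} places no condition on $n$. For instance, suppose that $\cF$ lies in $k$ consecutive layers. A fibre on $2t+k$ points that shatters a $(t+k)$-set has a member of size at least $t+k$ and a member of size at most $t$, which is impossible. So $\Lambda(\cF)=0$, and we recover \eqref{eq:conj} for these families and all $n\geq2d$; compare~\cite{ARS,FHR}.

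\begin{remark}\label{rem:open}
For antichains, the cases $n=2d$ and $n=2d+1$ of Frankl's conjecture follow from Sperner's theorem. The cases with $d\geq4$ and $2d+2\leq n<40d$ are not settled here, nor are those with $k\geq2$ and $n<C_kd$. A better choice of parameters cannot close this gap, since for $k=1$ the series $\theta_\out$ converges only when $\alpha\leq1/16$, while Lemma~\ref{lem:central} needs $\alpha>2\rho$. By Proposition~\ref{prop:identity}, the bound \eqref{eq:conj} would follow for all $n\geq2d$ if $\Lambda(\cF)\leq\Gamma(\cF)$ held for every $k$-Sperner family. We do not know whether this is true.
\end{remark}

\end{document}
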